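\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tws}{\mathfrak s}
\newcommand{\twt}{\mathfrak t}
\newcommand{\twu}{\mathfrak u}
\newcommand{\twc}{\mathfrak c}
\newcommand{\twR}{\mathfrak R}
\newcommand{\cocK}{\mathfrak K}
\newcommand{\Br}{\mathscr B}
\newcommand{\Feyn}{\mathsf F}
\newcommand{\unit}{\mathbf 1}
\newcommand{\ar}[1]{(\!(#1)\!)}
\newcommand{\id}{\mathrm{id}}
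\DeclareMathOperator{\hyp}{h}
\DeclareMathOperator{\Edge}{Edge}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title[Modular operads via two-colored graphs]{Modular operads and the Brauer properad via two-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stoll's theorem that twisted modular operads are modules over the Brauer properad, and that the Feynman transform is the cobar construction of the dual comodule.
The proof uses a single property of the sum over stable graphs: it turns direct sums of edge labels into composites of functors.
The monads are then induced by addition of edge labels, the comonad by the diagonal, and the differential by a mapping cone.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

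\section{Introduction}

The ways of gluing stable curves at marked points are indexed by connected graphs, and Getzler--Kapranov \cite{GK} axiomatized operations of this kind in the notion of a modular operad.
They also defined its Feynman transform, which includes Kontsevich's graph complexes as special cases.
Stoll \cite{Sto} showed that both are instances of general constructions for properads.

This paper gives a short and self-contained proof of that result, the main theorem of \cite{Sto}.
Its two halves are stated below.
A \emph{twist} is a chain complex with a $\Sigma_2$-action, over a field of characteristic $0$, and $\twR^{-1}$ is the trivial representation in degree $-1$.
The other terms are recalled in Section~\ref{sec:definitions}.

\begin{introtheorem}[Stoll; see Theorem~\ref{thm:main}] \label{thm:A}
For every twist $\twt$ there is an equivalence $\Psi_\twt$ from the category of stable weight-graded purely outgoing left modules over the Brauer properad $\Br_\twt$ to the category of modular $\hyp(\twt)$-operads.
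\end{introtheorem}

\begin{introtheorem}[Stoll; see Theorem~\ref{thm:main}] \label{thm:B}
If $\twt$ is one-dimensional and $M$ is such a module of finite type, then there is a natural isomorphism
\[ \Feyn_{\hyp(\twt)}\big(\Psi_\twt M\big) \cong \Psi_{\twR^{-1} \otimes \twt^\vee}\big(\Omega_{\twt^\vee}(M^\vee)\big), \]
where $\Feyn$ is the Feynman transform and $\Omega$ is the cobar construction.
\end{introtheorem}

Here is the idea.
Write $T_\twt V$ for the sum over stable graphs with vertices labeled by $V$ and edges labeled by $\twt$.
A graph of graphs is the same thing as a graph whose edges come in two colors, so
\[ T_\tws T_\twt \cong T_{\tws \oplus \twt}. \]
Once the twist is allowed to vary, every structure in the two theorems comes from a linear map between twists.
The addition $\twt \oplus \twt \to \twt$ induces the multiplication of both monads in Theorem~\ref{thm:A}.
Its transpose is the diagonal, which accounts for the comodule $M^\vee$.
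The differential comes from a mapping cone $\twc$: the cobar construction of a comodule $K$ is the equalizer of two chain maps out of $T_\twc K$, and so it is a complex for formal reasons.
Reading its differential one graph at a time gives the formula of Getzler--Kapranov.

In \cite{Sto} the cobar construction is first built for an arbitrary properad.
To show that it is a complex, the square of the twisting term is split into two parts; one is controlled by the Maurer--Cartan equation and the other is cancelled by a sign-reversing involution \cite[\S3.1]{Sto}.
The twisting morphism is then obtained from the Koszul dual of a free properad, and stability and dualization are handled by separate lemmas \cite[\S\S4.2--4.4]{Sto}.
The comparison of the differentials is left as an unwinding of definitions \cite[\S4.5]{Sto}.
We replace this route by Lemma~\ref{lem:additive} and two short consequences of it, and we carry out the comparison in full.
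We take only definitions from \cite{Sto}, and we do not assume that either differential squares to zero.
Stoll's further results on modules over arbitrary properads are not needed and are not reproved.

\subsection*{Related work}
The dictionary between two-level graphs and stable graphs, which is the first step of Lemma~\ref{lem:additive}\ref{it:properad}, is Stoll's.
The description of a graph of graphs as a graph with a subset of edges is how Getzler--Kapranov \cite[2.17]{GK} construct their monad.
For scalar-valued graph sums, the same combinatorics gives the semigroup law of the renormalization group flow; see Costello \cite[Chapter~2]{Cos}.

Writing a twisted tensor product as a cotensor product with an acyclic one is a classical device of differential homological algebra; see Husemoller--Moore--Stasheff \cite{HMS}.
Our cone is the Koszul complex of the Brauer properad with the unit removed, which is used for another purpose in \cite[Appendix~A]{Sto}.
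Chuang--Lazarev \cite{CL} consider two-colored graph complexes, and obtain edge contraction from a generator whose boundary is the unit.
What we add is to treat the twist as a variable, and to derive the whole theorem from functoriality in it.

Powell \cite{Pow25,Pow26} has recently developed a non-connected counterpart of Stoll's description, for cyclic operads and related structures, in terms of Koszul complexes over Brauer categories.
We are not aware of a proof of Theorems~\ref{thm:A} and~\ref{thm:B} other than the one in \cite{Sto}.

\section{Graphs, modular operads, and properads} \label{sec:definitions}

This section states the definitions that enter the theorem, following Getzler--Kapranov \cite{GK}, Vallette \cite{Val}, and Stoll \cite{Sto}.
Complexes are homologically graded, over a field $k$ of characteristic $0$.
The Koszul sign rule applies throughout, including to linear duals $(-)^\vee$.
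We regard a twist as a functor on two-element sets and bijections.
Maps of twists are equivariant chain maps.

\subsection{Sums over stable graphs}

A \emph{stable module} $V$ consists of complexes $V\ar{g,I}$, for $g \ge 0$ and $I$ a finite set, that are functorial for bijections of $I$ and vanish unless $2g-2+|I|>0$.
It is \emph{of finite type} if each of them is finite-dimensional.

A \emph{stable graph} $G$ consists of finite sets of vertices and flags, a map from flags to vertices, an involution on the flags, and a genus $g(v) \ge 0$ for each vertex $v$.
It is required to be non-empty and connected, with $2g(v)-2+|\Flag(v)|>0$ for all $v$.
The two-element orbits of the involution are the \emph{edges}, and its fixed points are the \emph{legs}.
The genus $g(G)$ is defined by the first equation below; it is non-negative since $G$ is connected.
The second equation follows by counting flags.
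\begin{align}
g(G)-1 &= |\Edge(G)| + \sum\nolimits_v \big(g(v)-1\big), \label{eq:genus} \\
2g(G)-2+|\Leg(G)| &= \sum\nolimits_v \big(2g(v)-2+|\Flag(v)|\big). \label{eq:stable}
\end{align}
Let $\Gamma\ar{g,I}$ be the groupoid of stable graphs of genus $g$ whose legs are identified with $I$.
By \eqref{eq:stable} it is empty unless $2g-2+|I|>0$, and this number bounds the number of vertices.
By \eqref{eq:genus} the number of edges is then bounded too.
So $\Gamma\ar{g,I}$ has finitely many isomorphism classes, each with a finite automorphism group.

\begin{notation}
Let $J \subseteq \Edge(G)$, and let $G/J$ be the graph obtained by contracting the edges in $J$.
Cutting each edge outside $J$ into two legs breaks $G$ into stable graphs $G_v$, one for each vertex $v$ of $G/J$.
We give $v$ the genus of $G_v$.
By \eqref{eq:genus} and \eqref{eq:stable}, $G/J$ is a stable graph of the same genus as $G$.
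\end{notation}

\begin{definition}
For a twist $\twt$ and a stable module $V$, put
\[ \twt[G] = \bigotimes_{e \in \Edge(G)} \twt(e), \qquad V[G] = \bigotimes_v V\ar{g(v),\Flag(v)}, \]
and define a stable module $T_\twt V$ by
\[ T_\twt V\ar{g,I} = \colim_{G \in \Gamma\ar{g,I}} \twt[G] \otimes V[G]. \]
We write $[G,y]$ for the class of $y \in \twt[G] \otimes V[G]$.
A map of twists $f \colon \tws \to \twt$ induces $T_f \colon T_\tws \to T_\twt$.
Since $T_0 = \id$, the maps $0 \to \twt \to 0$ induce $\eta \colon \id \to T_\twt$ and $\epsilon \colon T_\twt \to \id$.
The same definitions apply to graded objects without differentials.
\end{definition}

The \emph{$G$-component} of an element $x = [H,y]$ is
\begin{equation} \label{eq:component}
x_G = \sum_{\varphi \colon H \xrightarrow{\cong} G} \varphi_* y \;\in\; \twt[G] \otimes V[G].
\end{equation}
This is the norm map from coinvariants to invariants.
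In characteristic $0$ it identifies $T_\twt V\ar{g,I}$ with the space of families $(x_G)_G$ that are compatible with isomorphisms.
Operators defined graph by graph, such as $T_f$, act componentwise.

Suppose that $\twt$ is finite-dimensional and $V$ is of finite type.
Then $T_\twt V$ is of finite type, and a compatible family in the spaces $\twt^\vee[G] \otimes V^\vee[G] = (\twt[G] \otimes V[G])^\vee$ is the same as a linear form on the colimit.
This gives an isomorphism, natural in $\twt$ and $V$,
\begin{equation} \label{eq:pairing}
T_{\twt^\vee} V^\vee \cong (T_\twt V)^\vee, \qquad \langle \xi, [G,y] \rangle = \langle \xi_G, y \rangle.
\end{equation}

\subsection{Modular operads and the Feynman transform}

The hyperoperad $\hyp(\twt)$ is $G \mapsto \twt[G]$, with structure maps that reorder tensor factors.
For it, the definition of \cite[4.2]{GK} reads as follows.

\begin{definition}
The monad $\mathbb M_{\hyp(\twt)}$ is the functor $T_\twt$ with unit $\eta$ and with the multiplication that substitutes graphs into the vertices of a graph, keeping all labels.
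A \emph{modular $\hyp(\twt)$-operad} is an algebra $\lambda \colon T_\twt M \to M$ over this monad.
\end{definition}

We write $\lambda_G(y) = \lambda[G,y]$.
For an edge $e$ of $G$, \emph{contraction along $e$} is the map
\[ \lambda_{G,e} = \bigotimes\nolimits_v \lambda_{G_v} \colon \twt(e) \otimes M[G] \longrightarrow M[G/e], \]
where the $G_v$ are formed with $J = \{e\}$.

The dualizing cocycle is $\cocK(G) = \twR^{-1}[G]$, the determinant of the set of edges placed in degree $-|\Edge(G)|$.
Left multiplication by the generator belonging to $e$ is a map $e \wedge - \colon \cocK(G/e) \to \cocK(G)$ of degree $-1$.
For $\tws = \twR^{-1} \otimes \twt^\vee$, reordering factors gives $\tws[G] = \cocK(G) \otimes \twt^\vee[G]$.
If $\twt$ is one-dimensional, $\hyp(\tws)$ is therefore the dual cocycle $\cocK \otimes \hyp(\twt)^{-1}$.

\begin{definition}[{\cite[\S5]{GK}; see also \cite[\S2]{Bar}}]
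Let $\twt$ be one-dimensional and $M$ a modular $\hyp(\twt)$-operad of finite type.
Its \emph{Feynman transform} $\Feyn_{\hyp(\twt)} M$ is the free modular $\hyp(\tws)$-operad $T_\tws M^\vee$ with differential $d + \partial$.
Here $d$ is the internal differential, and
\begin{equation} \label{eq:feynman}
(\partial x)_G = \sum_{e \in \Edge(G)} e \wedge \lambda_{G,e}^\vee (x_{G/e}),
\end{equation}
where $\lambda_{G,e}^\vee$ acts on the factor $M^\vee[G/e]$.
\end{definition}

\begin{remark}
The transpose of a contraction is naturally a map of invariants, whereas a free operad consists of coinvariants.
The passage between the two is usually left implicit.
We always use the norm \eqref{eq:component}, both here and when dualizing modules.
Averaging instead would rescale the summand of $G$ by $|\Aut(G)|$ and give an isomorphic complex.
With the norm, $\partial$ is a derivation of the free operad, as it has to be; the proof below shows this.
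\end{remark}

\subsection{Brauer properads and the cobar construction}

A \emph{$\Sigma$-bimodule} is a collection of complexes $A(m,n)$ with commuting actions of $\Sigma_m$ on the outputs and $\Sigma_n$ on the inputs.
The product $A \boxtimes B$ is the colimit over non-empty connected directed graphs with two levels of vertices, in which the outputs of the first level are matched bijectively with the inputs of the second.
The first level is labeled by $B$ and the second by $A$.

By \cite[Proposition~1.6]{Val} this is a monoidal structure, whose unit $\unit$ is $k$ in biarity $(1,1)$.
The associator identifies both bracketings of $A \boxtimes B \boxtimes C$ with the colimit over connected graphs with three levels; a pair of brackets groups two adjacent levels into their connected components.
\emph{(Co)properads} are the (co)monoids for $\boxtimes$, and their \emph{left (co)modules} are defined as for any (co)monoid.
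All of these objects carry a weight grading by $\mathbb Z$, and weights add under $\boxtimes$.

Let $\Br_\twt = \unit \oplus \twt$, with $\unit$ in weight $0$, and with $\twt$ in biarity $(0,2)$ and weight $1$.
Consider a connected two-level graph contributing to $\Br_\tws \boxtimes \Br_\twt$.
A vertex labeled by $\twt$ has no outputs, so if there is one, it is the only vertex.
Otherwise the first level consists of units, and the second has exactly one vertex.
Hence
\begin{equation} \label{eq:brauer}
\Br_\tws \boxtimes \Br_\twt = \Br_{\tws \oplus \twt}.
\end{equation}

\begin{definition}
The \emph{Brauer properad} is $\Br_\twt$ with the multiplication induced by the addition $\nabla \colon \twt \oplus \twt \to \twt$.
The \emph{Brauer coproperad} is $\Br_\twt$ with the comultiplication induced by the diagonal $\Delta \colon \twt \to \twt \oplus \twt$.
The unit and counit are the inclusion of, and the projection to, $\unit$.
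\end{definition}

The (co)unit axioms allow no other (co)multiplication, so these are the structures of \cite[\S4.2]{Sto}.

\begin{definition}
A weight-graded $\Sigma$-bimodule is \emph{purely outgoing} if it is concentrated in biarities $(m,0)$.
It is then \emph{stable} if its part of weight $w$ and biarity $(m,0)$ vanishes unless $w \ge -1$ and $2w+m>0$.
A \emph{reduced $\twt$-twisted modular (co)operad} is a stable purely outgoing left (co)module over the Brauer (co)properad $\Br_\twt$.
\end{definition}

Putting $g = w+1$ identifies stable purely outgoing $\Sigma$-bimodules with stable modules, and we do so from now on.

\begin{definition}[{\cite[\S\S3.1, 4.3]{Sto}}] \label{def:cobar}
Let $\twu$ be a twist and $\tws = \twR^{-1} \otimes \twu$.
Let $\kappa \colon \twu \to \tws$ be the map of degree $-1$ that tensors on the left with the generator of $\twR^{-1}$; it satisfies $d\kappa = -\kappa d$.
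The \emph{cobar construction} $\Omega_\twu K$ of a reduced $\twu$-twisted modular cooperad $\rho \colon K \to \Br_\twu \boxtimes K$ is the free module $\Br_\tws \boxtimes K$ with differential $d - \partial^\Omega$.
Here $d$ is the internal differential and $\partial^\Omega$ is the composite
\begin{equation} \label{eq:cobar}
\Br_\tws \boxtimes K \xrightarrow{\ \rho\ } \Br_\tws \boxtimes \Br_\twu \boxtimes K \longrightarrow \Br_\tws \boxtimes \Br_\tws \boxtimes K \longrightarrow \Br_\tws \boxtimes K.
\end{equation}
The second map kills a graph unless exactly one vertex of the middle level is labeled by $\twu$, and in that case applies $\kappa$ to this label.
The third map is the multiplication.
\end{definition}

\section{Additivity in the twist} \label{sec:additivity}

In this section we prove the formula $T_\tws T_\twt \cong T_{\tws \oplus \twt}$.
We then deduce that the dual of an operad is a cooperad and that the cobar construction is well defined.

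\subsection{Two-colored graphs}

\begin{lemma} \label{lem:additive}
There is an isomorphism $a \colon T_\tws T_\twt V \to T_{\tws \oplus \twt} V$, natural in $\tws$, $\twt$, and $V$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item \label{it:monad}
It is associative, and it is the identity if $\tws$ or $\twt$ is zero.
The multiplication of $\mathbb M_{\hyp(\twt)}$ is $T_\nabla \circ a$.
\item \label{it:properad}
There is a natural identification $\Br_\twt \boxtimes V = T_\twt V$.
Under it and \eqref{eq:brauer}, the associator $\Br_\tws \boxtimes (\Br_\twt \boxtimes V) \to (\Br_\tws \boxtimes \Br_\twt) \boxtimes V$ is $a$.
\item \label{it:components}
Let $x \in T_\tws T_\twt V$ and $J \subseteq \Edge(G)$.
The summand of $(ax)_G$ in which $\twt$ labels exactly the edges in $J$ is obtained from $x_{G/J}$ by replacing the label of each vertex $v$ by its $G_v$-component.
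\end{enumerate}
\end{lemma}

\begin{proof}
Since tensor products preserve colimits, $T_\tws T_\twt V$ is a colimit over stable graphs with a stable graph attached to each vertex.
Substitution turns such an object into a pair $(G,J)$, where $J$ is the set of edges of the inner graphs.
The inverse construction is $(G,J) \mapsto (G/J,(G_v)_v)$.
Moreover,
\begin{itemize}
\item[$(*)$] an isomorphism $(G,J) \to (G',J')$ is the same as an isomorphism $\psi \colon G/J \to G'/J'$ together with isomorphisms $G_v \to G'_{\psi(v)}$ that agree with $\psi$ on legs.
\end{itemize}
So the two groupoids are equivalent, and
\[ T_\tws T_\twt V \cong \colim_{(G,J)} \; \bigotimes_{e \notin J} \tws(e) \otimes \bigotimes_{e \in J} \twt(e) \otimes V[G]. \]
Expanding $(\tws \oplus \twt)[G]$ by distributivity identifies the right side with $T_{\tws \oplus \twt} V$.
This defines $a$.

\ref{it:monad}
The map $a$ forgets the nesting and leaves every label in its place.
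So does each of the two composites $T_\tws T_\twt T_\twu \to T_{\tws \oplus \twt \oplus \twu}$, and there is no nesting to forget if one twist is zero.
The map $T_\nabla$ forgets the colors, so $T_\nabla \circ a$ is substitution.

\ref{it:properad}
In a two-level graph contributing to $\Br_\twt \boxtimes V$, regard the outputs of the vertices labeled by $V$ as flags.
The second level partitions them into pairs labeled by $\twt$ and singletons labeled by $\unit$; these are the edges and the legs of a graph $G$.
This correspondence preserves isomorphisms and connectedness.
By \eqref{eq:genus} the total weight is $g(G)-1$.
Hence $\Br_\twt \boxtimes V = T_\twt V$.

In a three-level graph contributing to $\Br_\tws \boxtimes \Br_\twt \boxtimes V$, a flag either enters a vertex labeled by $\twt$, or passes through a unit into a vertex labeled by $\tws$, or passes through two units.
Such a graph is thus a pair $(G,J)$.
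Grouping the first two levels gives the graphs $G_v$ at the vertices of $G/J$.
Grouping the last two gives $G$ with edges labeled by $\tws \oplus \twt$.
So the associator is $a$.

\ref{it:components}
Let $x$ be represented by a pair $(G',J')$ with labels $y$.
The summand in question is the sum of $\varphi_* y$ over all isomorphisms $\varphi \colon (G',J') \to (G,J)$.
By $(*)$, this is a sum over isomorphisms of the outer graphs, followed by a sum over isomorphisms of each inner graph.
\end{proof}

From now on we suppress $a$.
By \ref{it:properad}, a reduced $\twt$-twisted modular operad is an algebra over the monad $(T_\twt, T_\nabla, \eta)$.
Likewise, a reduced $\twt$-twisted modular cooperad is a coalgebra over the comonad $(T_\twt, T_\Delta, \epsilon)$.

\subsection{The dual cooperad}

\begin{corollary} \label{cor:dual}
Let $\twt$ be finite-dimensional and $M$ a reduced $\twt$-twisted modular operad of finite type.
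The transpose $\rho \colon M^\vee \to T_{\twt^\vee} M^\vee$ of $\lambda$ makes $M^\vee$ a reduced $\twt^\vee$-twisted modular cooperad, and $\rho(\xi)_G = \lambda_G^\vee(\xi)$.
\end{corollary}

\begin{proof}
The formula for $\rho(\xi)_G$ is \eqref{eq:pairing}.
Let $\xi \in T_{\twt^\vee} T_{\twt^\vee} M^\vee$, and let $z \in T_\twt T_\twt M$ be represented by $(G,J)$ with labels $y$.
Then $\langle a\xi, az \rangle = \langle \xi, z \rangle$, because the two sides pair $y$ with the two elements that Lemma~\ref{lem:additive}\ref{it:components} identifies.
The pairing is natural in the twist and $\nabla^\vee = \Delta$, so $T_\nabla$ and $\eta$ transpose to $T_\Delta$ and $\epsilon$.
The algebra axioms therefore transpose to the coalgebra axioms.
\end{proof}

\subsection{The cobar construction inside a cone}

Let $\twu$, $\tws$, $\kappa$, and $K$ be as in Definition~\ref{def:cobar}.
Let $\twc$ be the twist $\tws \oplus \twu$ with differential $(x,y) \mapsto (dx - \kappa y, dy)$.
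The inclusion $\tws \to \twc$ and the projection $p \colon \twc \to \twu$ are chain maps.
The projection $r \colon \twc \to \tws$ is only a map of graded $\Sigma_2$-modules.

The differential of $T_\twc K$ is $d - D$, where $d$ is the differential of $T_{\tws \oplus \twu} K$, and $D$ is the sum, over the edges labeled by $\twu$, of applying $\kappa$ to that label.
The inclusion $\tws \to \twc$ makes $T_\twc K$ a differential graded $T_\tws$-algebra.
As a graded algebra it is the free algebra $T_\tws T_\twu K$, so we have a map of graded $T_\tws$-algebras
\[ j = T_\tws \rho \colon T_\tws K \longrightarrow T_\twc K. \]

\begin{proposition} \label{prop:cone}
We have $\partial^\Omega = T_r \circ D \circ j$, and $j$ identifies $\Omega_\twu K$ with a differential graded subalgebra of $T_\twc K$.
In particular, $\Omega_\twu K$ is a reduced $\tws$-twisted modular operad.
\end{proposition}

\begin{proof}
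The map $T_r \circ D$ kills a graph unless exactly one edge is labeled by $\twu$, and in that case applies $\kappa$ to this label.
By Lemma~\ref{lem:additive}\ref{it:properad}, it is the composite of the last two maps in \eqref{eq:cobar}.
This proves the formula.

The counit axiom gives $T_r \circ j = \id$, so $j$ is injective.
Consider the two chain maps
\[ f = T_\twc \rho \quad \text{and} \quad f' = T_{(\id,p)} \quad \text{from } T_\twc K \text{ to } T_\twc T_\twu K = T_{\twc \oplus \twu} K. \]
As graded maps, they are $T_\tws$ applied to $T_\twu \rho$ and to $T_\Delta$.
So $fj = f'j$ by coassociativity.
Conversely, naturality gives
\[ T_{r \oplus \id} \circ f = j \circ T_r \qquad \text{and} \qquad T_{r \oplus \id} \circ f' = \id, \]
so $f(x) = f'(x)$ implies $x = j(T_r x)$.
Thus the image of $j$ is the kernel of $f - f'$, and is a subcomplex.
Since $j$ and $T_r$ commute with $d$, the differential that $j$ induces on $T_\tws K$ is $T_r \circ (d - D) \circ j = d - \partial^\Omega$.
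\end{proof}

\section{Comparison of the two descriptions}

We can now prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem} \label{thm:main}
For every twist $\twt$, the regrading $g = w+1$ defines an equivalence of categories
\[ \Psi_\twt \colon \{\text{reduced $\twt$-twisted modular operads}\} \xrightarrow{\ \simeq\ } \{\text{modular $\hyp(\twt)$-operads}\}. \]
If $\twt$ is one-dimensional and $M$ is a reduced $\twt$-twisted modular operad of finite type, then there is an isomorphism of modular $\hyp(\twR^{-1} \otimes \twt^\vee)$-operads, natural in $M$,
\[ \Feyn_{\hyp(\twt)}\big(\Psi_\twt M\big) \cong \Psi_{\twR^{-1} \otimes \twt^\vee}\big(\Omega_{\twt^\vee}(M^\vee)\big). \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:additive}\ref{it:monad} and \ref{it:properad}, both categories consist of the algebras over the monad $(T_\twt, T_\nabla, \eta)$.
This proves the first statement.

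For the second, put $\twu = \twt^\vee$ and $\tws = \twR^{-1} \otimes \twu$, and let $K = M^\vee$ be the cooperad of Corollary~\ref{cor:dual}.
Both sides are the free graded algebra $T_\tws K$, with differentials $d + \partial$ and $d - \partial^\Omega$ respectively.
Let $x \in T_\tws K$.
By Lemma~\ref{lem:additive}\ref{it:components} and Corollary~\ref{cor:dual}, the summand of $(jx)_G$ in which $\twu$ labels only the edge $e$ is $\lambda_{G,e}^\vee(x_{G/e})$.
Proposition~\ref{prop:cone} therefore gives
\[ (\partial^\Omega x)_G = \sum_{e \in \Edge(G)} \kappa_e \, \lambda_{G,e}^\vee(x_{G/e}), \]
where $\kappa_e$ applies $\kappa$ to the label of $e$.
Under $\tws[G] = \cocK(G) \otimes \twu[G]$ the operator $\kappa_e$ is $e \wedge -$.
Indeed, the Koszul sign for carrying $\kappa$ past the preceding tensor factors cancels the sign for moving the new generator of degree $-1$ to the front.
Comparing with \eqref{eq:feynman}, we find $\partial^\Omega = \partial$.

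It remains to change the sign in front of $\partial$.
Let $\sigma$ multiply $K\ar{g,I}$ by $(-1)^{g-1}$.
Then $T_\tws \sigma$ is an automorphism of the free graded algebra, natural in $M$, and it commutes with $d$.
By \eqref{eq:genus} it multiplies the summand of $G$ by $(-1)^{g(G)-1-|\Edge(G)|}$.
Since $\partial$ preserves the genus and adds one edge, $T_\tws \sigma$ anticommutes with $\partial$.
So it is the required isomorphism from $(T_\tws K, d + \partial)$ to $(T_\tws K, d - \partial^\Omega)$.
\end{proof}

\begin{remark}
The last step also shows that the theorem is unaffected by replacing $\kappa$ with $-\kappa$, or by the opposite convention for the sign of $\partial$.
\end{remark}

\begin{remark}
Together with Proposition~\ref{prop:cone}, the proof shows that the Feynman transform of a modular $\hyp(\twt)$-operad of finite type is a differential graded modular operad, which is part of \cite[Theorem~5.2]{GK}.
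The assumption that $\twt$ is one-dimensional is needed only because \cite{GK} define the transform for cocycles.
If \eqref{eq:feynman} is taken as the definition, the same proof applies to every finite-dimensional twist, with or without a differential.
\end{remark}

\end{document}
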